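\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lk}{lk}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ls}{\mathbf{LS}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}

\title{Boundedness of the set of L--space surgeries on a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and N\'emethi asked when the set of integral L--space surgeries on an L--space link is bounded from below, and answered the question for algebraic links with two components. We answer it for all two--component L--space links. Boundedness is decided by two explicit surgeries. It is equivalent to a condition on the $h$--function, and to the positive definiteness of all L--space framings. The Gorsky--N\'emethi criterion, the existence of a very good point, turns out not to be necessary. We also extend their sufficient condition to any number of components, and show that its converse fails for an algebraic link with three components.
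\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For a link $L=L_1\cup\dots\cup L_r\subset S^3$, let $\ls(L)$ be the set of $d\in\Z^r$ such that $S^3_d(L)$ is an L--space. One calls $L$ an L--space link if $\ls(L)$ contains every $d$ with sufficiently large coordinates. A nontrivial L--space knot of genus $g$ has $\ls=[2g-1,\infty)$ by \cite{OS}, whereas the torus link $T(4,6)$ has L--space surgeries with an arbitrarily negative coefficient. Gorsky and N\'emethi \cite[Problem 1.1.3]{GN} asked for a description of the L--space links with $\ls(L)$ bounded from below.

Let $r=2$. Orient $L$ so that the linking number $l$ is nonnegative, and let $g_i$ be the genus of $L_i$. Let $h$ and $h_i$ be the $h$--functions of $L$ and $L_i$ (see \ref{ss:h}), and put $v^*=(2g_1+l,2g_2+l)-v$. We call $v\in\Z^2$ \emph{$i$--good} if $h(v)>h_i(v_i)$. As in \cite{GN}, $v$ is \emph{good} if it is $1$--good and $2$--good, and \emph{very good} if $v$ and $v^*$ are good.

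By \cite[Theorem 1.1.4]{GN}, a very good point forces every L--space surgery to have a positive definite framing matrix. For \emph{algebraic} links, \cite[Theorem 1.2.2]{GN} gives the converse: $\ls(L)$ is bounded from below exactly when there is a very good point, and exactly when the support of the Alexander polynomial is not totally ordered.

\subsection{}
Our main result removes the assumption that $L$ is algebraic. It requires the following notion.

\begin{definition}\label{def:chain}
Let $d\ge1$. Put $\lambda=(d,l)$ if $i=1$, and $\lambda=(l,d)$ if $i=2$. A \emph{very good $i$--chain of step $d$} is a sequence $v^j=v^0+j\lambda$ in $\Z^2$, $0\le j\le k$, such that all $v^j$ and $(v^j)^*$ are $i$--good, and the points $v^k$ and $(v^0)^*$ are good.
\end{definition}

A chain with $k=0$ is just a very good point. Put $n_i=\max(2g_i-1,1)$.

\begin{theorem}\label{th:main}
For every two--component L--space link $L$ the following are equivalent:
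\begin{enumerate}
\item $\ls(L)$ is bounded from below;
\item $\ls(L)\subset\{d:\ d_1>0,\ d_2>0,\ d_1d_2>l^2\}$;
\item neither $(n_1,-l-1)$ nor $(-l-1,n_2)$ belongs to $\ls(L)$;
\item for both $i=1$ and $i=2$ there is a very good $i$--chain of step $n_i$.
\end{enumerate}
If a component of $L$ is unknotted, these conditions hold if and only if $L$ has a very good point.
\end{theorem}

Condition (4) depends only on the Alexander polynomials of $L$ and its components, and on $l$. In general one cannot replace the chains by points.

\begin{theorem}\label{th:example}
There are infinitely many two--component L--space links $L$ such that $\ls(L)$ is bounded from below, although $L$ has no very good point and the support of its Alexander polynomial is totally ordered.
\end{theorem}

\subsection{}
For $r\ge3$ the surgery complex has higher differentials, and for this reason the extension of \cite[Theorem 1.1.4]{GN} was left open in \cite[Remark 3.4.5]{GN}. The obvious hypothesis is that $h$ exceeds the $h$--function of every $(r-1)$--component sublink at both $v$ and $v^*$. We call such a point $v$ \emph{weakly very good}. The Borromean rings show that this is not enough (Example \ref{ex:borromean}). Definition \ref{def:verygood} gives a notion of very good point which is enough, and which is the usual one for $r=2$.

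\begin{theorem}\label{th:r}
If an L--space link with any number of components has a very good point, then all its L--space surgeries have positive definite framing matrices. For an algebraic link, every weakly very good point is very good.
\end{theorem}

On the other hand, the equivalence of (1) and (2) in Theorem \ref{th:main} is special to two components, even among algebraic links.

\begin{theorem}\label{th:three}
There is a three--component algebraic link $L$ such that $\ls(L)$ is bounded from below and contains a point with indefinite framing matrix. In particular, $L$ has no weakly very good point.
\end{theorem}

We do not obtain a necessary and sufficient condition for $r\ge3$.

\subsection{}
Section \ref{s:prelim} collects facts on L--space fillings and the $h$--function. Section \ref{s:complex} recalls the surgery complex and proves Theorem \ref{th:r}. Theorem \ref{th:main} is proved in section \ref{s:two}. Sections \ref{s:example} and \ref{s:three} contain the examples for Theorems \ref{th:example} and \ref{th:three}.

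\subsection{}
The closest work since \cite{GN} is that of B.~Liu \cite{BLiu}. She gave another sufficient condition for (2), studied very negative surgeries, and showed that among L--space links with two unknotted components only $T(2,2l)$ has an L--space surgery with $d_1d_2<0$. The case of unknotted components with $l=0$ is settled in \cite{GLM}. Santoro and Zhou \cite{SZ} adapted the very good point obstruction to rational surgeries and classified the L--space surgeries on two--bridge links.

Like these papers, we rely on Y.~Liu's model \cite{Liu} of the surgery complex of \cite{MO}. The degree argument in Lemma \ref{lem:top} comes from \cite{GN}. Section \ref{s:three} follows intervals of slopes through a torus decomposition, a method applied to algebraic links by S.~Rasmussen \cite{R}.

\section{L--spaces and L--space links}\label{s:prelim}

\subsection{L--space fillings}
We work over $\F=\Z/2\Z$. For a 3--manifold $M$ with torus boundary, $\Ll(M)\subset\Q P^1$ is the set of slopes giving L--spaces, and $\Ll^\circ(M)$ is its interior. The homological longitude never belongs to $\Ll(M)$. For the exterior of a nontrivial L--space knot of genus $g$ one has $\Ll=[2g-1,\infty]$ by \cite{OS}.

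\begin{theorem}[{\cite[Proposition 1.3, Theorem 1.6]{RR}}]\label{th:RR}
Suppose that $\Ll(M)$ contains two slopes. Then it is the complement of the longitude or a closed interval. In particular, it contains the arc between these slopes which avoids the longitude.

Suppose also that $H_1(M)=\Z$, and let $S\subset\Z$ be the support of the Turaev torsion $\Delta_M(x)/(1-x)$, expanded in positive powers of $x$. If $\Ll(M)$ is a closed interval, then each endpoint is the slope of a class in $H_1(\partial M)$ whose image in $H_1(M)$ is a positive integer $m$ with $S+m\not\subset S$.
\end{theorem}

Apply this to the exterior of $L_2$ in $S^3_{d_1}(L_1)$, whose longitude is $l^2/d_1$, and to the slopes $d_2$ and $\infty$. We get the following, cf.\ \cite[Lemma 2.5]{Liu}.

\begin{corollary}\label{cor:ray}
Let $d_1>0$, and let $S^3_{d_1}(L_1)$ and $S^3_{d_1,d_2}(L)$ be L--spaces. Then $S^3_{d_1,s}(L)$ is an L--space for all $s\ge d_2$ if $d_1d_2>l^2$, and for all $s\le d_2$ if $d_1d_2<l^2$.
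\end{corollary}

\begin{lemma}\label{lem:glue}
Let $Y=M_1\cup M_2$ be glued along a torus.
\begin{enumerate}
\item[(a)] If $\Ll^\circ(M_1)\cup\Ll^\circ(M_2)=\Q P^1$, then $Y$ is an L--space.
\item[(b)] If $Y$ is an L--space, then $\Ll(M_1)\cup\Ll(M_2)=\Q P^1$.
\item[(c)] If $Y$ is an L--space, $s\notin\Ll^\circ(M_1)$, and $\Ll(M_1)$ misses at least two slopes, then $\Ll(M_2)$ contains a punctured neighbourhood of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If both boundaries are incompressible, the L--space gluing theorem of \cite{HRW} says that the condition in (a) is necessary and sufficient, and everything follows. Otherwise some $M_i$ is $(S^1\times D^2)\#Y'$. If $Y'$ is not an L--space, then neither is $Y$, and $\Ll(M_i)=\emptyset$. If $Y'$ is an L--space, then $\Ll(M_i)$ misses exactly one slope, and $Y$ is an L--space if and only if this slope lies in $\Ll(M_{3-i})$. All three claims hold in both cases.
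\end{proof}

\subsection{The $h$--function}\label{ss:h}
Let $L$ be an oriented L--space link, $g_i=g(L_i)$ and $l_{ij}=\lk(L_i,L_j)$. The framing matrix $\Lambda$ has entries $\Lambda_{ii}=d_i$ and $\Lambda_{ij}=l_{ij}$. Its rows are $\Lambda_i$, and $\Lambda_J=\sum_{j\in J}\Lambda_j$. We write $[r]=\{1,\dots,r\}$, $\be_i$ for the basis vectors of $\Z^r$, and $|v|=\sum v_i$. The lattice is partially ordered coordinatewise. Put $c_i=2g_i+\sum_{j\ne i}l_{ij}$ and $v^*=c-v$.

We normalize $h:\Z^r\to\Z_{\ge0}$ as in \cite[\S3.1]{GN}. For $K\subset[r]$, $h_K(v)$ is the $h$--function of the sublink indexed by $K$, evaluated at $(v_i)_{i\in K}$, and $h_\emptyset=0$. The following properties are standard \cite{GN2,GN,Liu}.
\begin{itemize}
\item $h(v+\be_i)-h(v)\in\{0,1\}$, and $h(v)=h_K(v)$ if $v_i\ll0$ for all $i\notin K$.
\item $h_i(x)>0$ if and only if $x>0$. For the unknot, $h_i(x)=\max(x,0)$.
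\item The link and each of its sublinks satisfy
\end{itemize}
\begin{equation}\label{eq:sym}
h(v^*)=h(v)-|v|+|c|/2 .
\end{equation}

\subsection{Two components}
For $r=2$, applying \eqref{eq:sym} to $L$ and $L_1$ gives
\begin{equation}\label{eq:dual}
h(v^*)-h_1(v_1^*)=h(v)-h_1(v_1-l)-v_2+g_2 .
\end{equation}
The left side is nonnegative, and $h_1(v_1)\le h_1(v_1-l)+l$. Hence
\begin{equation}\label{eq:bound}
v\ \text{is not $1$--good}\quad\Longrightarrow\quad v_2\le g_2+l .
\end{equation}

Put $a_p=h(p+\be_1)+h(p+\be_2)-h(p)-h(p+\mathbf 1)$, where $\mathbf 1=(1,1)$. Then $\Delta=\sum a_pt_1^{p_1}t_2^{p_2}$ is the Alexander polynomial of $L$ \cite{GN2}, and $a_{c-\mathbf 1-p}=a_p$ by \eqref{eq:sym}. Let $\Supp\Delta=\{p:a_p\neq0\}$. The left side of \eqref{eq:dual} vanishes for $v_2\gg0$, and similarly with the indices exchanged. Summing $a_p$ over a quadrant therefore gives
\begin{equation}\label{eq:quadrant}
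\begin{split}
h(v)-h_1(v_1)&=h_2(v_2-l)+\sum_{p_1\ge v_1,\ p_2<v_2}a_p,\\
h(v)-h_2(v_2)&=h_1(v_1-l)+\sum_{p_1<v_1,\ p_2\ge v_2}a_p .
\end{split}
\end{equation}
Taking $v_1\ll0$ in the first line and $v_2\ll0$ in the second, we see that for $l>0$ both $\Delta(1,t)$ and $\Delta(t,1)$ have lowest term $1$. This fixes the normalization of $\Delta$.

\section{The surgery complex and very good points}\label{s:complex}

\subsection{Surgery complex}
Assume $\det\Lambda\ne0$. Take the surgery complex of \cite{MO} and replace each summand by its homology, using homological perturbation (see \cite{Liu} and \cite[\S3.3]{GN}). The result is a complex
$$\Cc=\prod_{K\subset[r],\ v\in\Z^r}\F[[U]]\,z_K(v)$$
whose homology is the completed $\HF^-(S^3_d(L))$. The homology of $\widehat\Cc=\Cc/U\Cc$ is $\widehat{\HF}(S^3_d(L))$. The complex splits according to the class of $v$ modulo $\Lambda\Z^r$, that is, over $spin^c$ structures. Each summand is relatively $\Z$--graded, with $\deg\partial=-1$ and $\deg U=-2$.

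The boundary $\partial z_K(v)$ is a combination of the elements $z_{K\setminus(I\cup J)}(v-\Lambda_J)$, where $I,J\subset K$ are disjoint and not both empty. The terms with $|I|+|J|=1$, which we call \emph{edges}, are
\begin{equation}\label{eq:edges}
\sum_{i\in K}\Big(U^{h_K(v)-h_{K-i}(v)}z_{K-i}(v)+U^{h_K(v)-h_{K-i}(v-\Lambda_i)-v_i+g_i}z_{K-i}(v-\Lambda_i)\Big).
\end{equation}
This is the formula of \cite[\S3.3]{GN}, rewritten using \eqref{eq:sym}. For $r=2$ there are no other terms \cite{Liu}. By \cite[\S3.3]{GN},
\begin{equation}\label{eq:deg}
\deg z_K(v+\Lambda u)=Q(u)-2h_K(v+\Lambda u)+|K|+\mathrm{const},
\end{equation}
where $Q(u)$ is the sum of $(u,\Lambda u)$ and a linear form depending on $v$, and takes even values.

\begin{lemma}\label{lem:top}
Suppose that $S^3_d(L)$ is an L--space, and that $\widehat\Cc$ has a nonzero cycle involving only the generators $z_{[r]}(v)$. Then $\Lambda$ is positive definite.
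\end{lemma}

\begin{proof}
We may assume that the cycle is homogeneous and lies in one $spin^c$ structure. Let $z\in\Cc$ be the same sum of generators. Then $\partial z=Uy$ for a cycle $y$. Since $\HF^-$ has no $U$--torsion, $y=\partial x$ with $x$ homogeneous. Thus $z+Ux$ is a homogeneous cycle.

Let $b(w)$ be the coefficient of $z_{[r]}(w)$ in this cycle, and choose $v$ with $b(v)\ne0$. The coefficient of $z_{[r]-i}(w)$ in $\partial(z+Ux)=0$ has the form $U^\alpha b(w)+U^\beta b(w+\Lambda_i)$. Hence $b(v+\Lambda u)\neq0$ for all $u\in\Z^r$. By homogeneity, the degrees of the $z_{[r]}(v+\Lambda u)$ are bounded from below. Since $h\ge0$, \eqref{eq:deg} shows that $Q$ is bounded from below. So $\Lambda$ is positive semidefinite, and it is nondegenerate.
\end{proof}

\subsection{Very good points}
For disjoint $I,J\subset[r]$ put
$$\delta_{I,J}(v)=h(v)-h_{[r]\setminus(I\cup J)}(v-\Lambda_J)-\sum_{j\in J}(v_j-g_j)+\sum_{i,j\in J,\ i<j}l_{ij}.$$
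This number does not depend on $d$. By \eqref{eq:edges}, it is the total exponent of $U$ along any path of edges from $z_{[r]}(v)$ to $z_{[r]\setminus(I\cup J)}(v-\Lambda_J)$. In particular it is nondecreasing in $I$ and $J$. By \eqref{eq:sym}, $\delta_{\emptyset,J}(v)=\delta_{J,\emptyset}(v^*)$.

\begin{definition}\label{def:verygood}
A point $v\in\Z^r$ is \emph{very good} if $\delta_{I,J}(v)\ge(|I|+|J|)/2$ for all disjoint $I,J\subset[r]$.
\end{definition}

The inequalities with $|I|+|J|=1$ say that $v$ is weakly very good, and they imply those with $|I|+|J|=2$. So for $r=2$ we recover the definition of \cite{GN}.

\begin{proof}[Proof of Theorem \ref{th:r}]
Let $v$ be very good. Put $k=|I|+|J|$, $\delta=\delta_{I,J}(v)$ and $z'=z_{[r]\setminus(I\cup J)}(v-\Lambda_J)$. Following a path of $k$ edges, we find $\deg(U^\delta z')=\deg z_{[r]}(v)-k$. So if $U^mz'$ occurs in $\partial z_{[r]}(v)$, then $m=\delta-(k-1)/2>0$. Therefore $z_{[r]}(v)$ is a cycle in $\widehat\Cc$, and Lemma \ref{lem:top} applies.

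Now let $L$ be algebraic, and let $\nu_i$ be the valuations of its branches. By \cite{GN2}, $h(v)$ is the codimension of the ideal $\mathcal J(v)=\{f:\nu_i(f)\ge v_i\text{ for all }i\}$ in $\mathbb C\{x,y\}$. Suppose that $v$ is weakly very good. Then for each $i$ there is a function $f_i$ with $\nu_i(f_i)<v_i$ and $\nu_j(f_i)\ge v_j$ for $j\ne i$. The $f_i$ with $i\in I$ satisfy all the conditions indexed by $[r]\setminus I$, and they are linearly independent modulo $\mathcal J(v)$. Thus $\delta_{I,\emptyset}(v)\ge|I|$. The same argument at $v^*$ gives $\delta_{\emptyset,J}(v)\ge|J|$. Hence $\delta_{I,J}(v)\ge\max(|I|,|J|)$, and $v$ is very good.
\end{proof}

\begin{example}\label{ex:borromean}
The Borromean rings are an L--space link \cite{Liu}. They are amphichiral, so all their very negative surgeries are L--spaces too. Their proper sublinks are trivial and their Alexander polynomial is $\prod(t_i-1)$. Hence $h(v)=\sum\max(v_i,0)$ for $v\ne0$, and $h(0)=1$. It follows that $\delta_{I,J}(0)=1$ whenever $I\cup J\neq\emptyset$. So the inequalities with $|I|+|J|=3$ cannot be weakened. Related higher differentials for this link are studied in \cite{GLLM,HSZ}.
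\end{example}

\section{Boundedness for links with two components}\label{s:two}

In this section $r=2$ and $l\ge0$. Every statement has a counterpart with the components exchanged.

\subsection{Very good chains}
Call a very good $1$--chain \emph{minimal} if it contains no shorter one of the same step. In a minimal chain, $v^j$ is not $2$--good for $j<k$, and $(v^j)^*$ is not $2$--good for $j>0$.

\begin{lemma}\label{lem:chains}
Suppose that there is a very good $1$--chain of step $d$.
\begin{enumerate}
\item[(a)] There is a very good $1$--chain of step $d+m$ for every $m\ge1$.
\item[(b)] If $L_2$ is unknotted, then $L$ has a very good point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a minimal chain. If $k=0$ there is nothing to prove. Otherwise put $v=v^{k-1}$ and $w=v-m\be_1$. Since $h(v)=h_2(v_2)$, we have $h(w)=h(v)>h_1(v_1)\ge h_1(w_1)$. So $w$ is $1$--good. By \eqref{eq:sym}, $h(w^*)=h(v^*)+m$. This exceeds both $h_1(v_1^*)+m\ge h_1(w_1^*)$ and $h_2(v_2^*)=h_2(w_2^*)$. So $w^*$ is good, and $w,v^k$ is the required chain.

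(b) It suffices to show that if $v$ and $v^*$ are $1$--good, then $v$ is $2$--good. Otherwise $h(v)=\max(v_2,0)$. If $v_2\le0$, then $h(v)=0$ and $v$ is not $1$--good. If $v_2>0$, then the right side of \eqref{eq:dual} equals $-h_1(v_1-l)\le0$, and $v^*$ is not $1$--good.
\end{proof}

\subsection{Chains as cycles}
Write $[\,\cdot\,]$ for $1$ if the enclosed statement is true, and for $0$ otherwise. By \eqref{eq:edges} and \eqref{eq:dual}, the differential of $\widehat\Cc$ is
\begin{equation}\label{eq:hat}
\begin{split}
\partial z_{12}(v)&=[v\text{ not $2$--good}]\,z_2(v)+[v^*\text{ not $2$--good}]\,z_2(v-\Lambda_1)\\
&\quad+[v\text{ not $1$--good}]\,z_1(v)+[v^*\text{ not $1$--good}]\,z_1(v-\Lambda_2),\\
\partial z_i(v)&=[v_i\le0]\,z_\emptyset(v)+[v_i\ge2g_i]\,z_\emptyset(v-\Lambda_i).
\end{split}
\end{equation}
Its homology splits as $\widehat H_0\oplus\widehat H_1\oplus\widehat H_2$ according to $|K|$.

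\begin{proposition}\label{prop:strip}
Let $d_1\ge n_1$ and $d_2<-l$. Then $(d_1,d_2)\in\ls(L)$ if and only if there is no very good $1$--chain of step $d_1$.
\end{proposition}

\begin{proof}
Note that $\det\Lambda<0$. If $v^0,\dots,v^k$ is a minimal chain, then $\sum_jz_{12}(v^j)$ is a cycle of $\widehat\Cc$ by \eqref{eq:hat}. By Lemma \ref{lem:top}, the surgery is not an L--space.

Now suppose that there is no chain. We claim that $\widehat H_2=0$. Let $\sum_{v\in\Sigma}z_{12}(v)$ be a cycle, with $\Sigma$ nonempty and possibly infinite. The generator $z_1(w)$ can occur only in $\partial z_{12}(w)$ and $\partial z_{12}(w+\Lambda_2)$. If it occurred in both, \eqref{eq:bound} would give
$$w_2\le g_2+l,\qquad 2g_2+l-w_2-d_2\le g_2+l,$$
and hence $d_2\ge-l$. So these terms cannot cancel, and all points of $\Sigma$ and their duals are $1$--good.

If $v\in\Sigma$ is not $2$--good, then $z_2(v)$ must cancel, so $v+\Lambda_1\in\Sigma$. Since $d_1>0$, the counterpart of \eqref{eq:bound} shows that after finitely many such steps we reach a good point. In the same way, if $v^*$ is not $2$--good then $v-\Lambda_1\in\Sigma$, and in this direction we reach a point whose dual is good. This produces a very good $1$--chain, a contradiction.

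Next, every $z_\emptyset(w)$ is the boundary of a single generator. If $g_1>0$, take $z_1(w)$ for $w_1\le0$ and $z_1(w+\Lambda_1)$ for $w_1>0$; here we use $d_1\ge2g_1-1$. If $g_1=0$, take the former for $w_1<0$ and the latter for $w_1\ge0$. Hence $\widehat H_0=0$.

By \eqref{eq:deg}, in each $spin^c$ structure $\widehat{\HF}$ is now supported in degrees of one parity. Its Euler characteristic is $\pm1$, so the surgery is an L--space.
\end{proof}

\begin{lemma}\label{lem:corner}
If both components are knotted, $d_1<n_1$ and $d_2<n_2$, then $(d_1,d_2)\notin\ls(L)$.
\end{lemma}

\begin{proof}
Suppose that the surgery is an L--space. There are $(n_1-d_1)(n_2-d_2)$ points $v$ with $0<v_i<2g_i-d_i$ for $i=1,2$. For each of them, $z_\emptyset(v)$ occurs in no boundary in \eqref{eq:hat}. Thus
$$|\det\Lambda|=\dim\widehat{\HF}\ge(n_1-d_1)(n_2-d_2).$$
Moreover, such a $z_\emptyset(v)$ is nonzero in $\HF^-$, which has no $U$--torsion. The relations given by $\partial z_i(w)$ show that all $z_\emptyset(v+\Lambda u)$ are nonzero in $\HF^-$. Their degrees are therefore bounded from above, and $\Lambda$ is negative definite by \eqref{eq:deg}. But then $|\det\Lambda|\le d_1d_2<(n_1-d_1)(n_2-d_2)$.
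\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication $(2)\Rightarrow(1)$ is trivial. The criterion in Proposition \ref{prop:strip} does not involve $d_2$. This gives $(1)\Rightarrow(3)$, and the same proposition gives $(3)\Leftrightarrow(4)$. The last assertion of the theorem follows from Lemma \ref{lem:chains}(b).

It remains to prove $(4)\Rightarrow(2)$. If there is a very good point, this is \cite[Theorem 1.1.4]{GN}. Otherwise both components are knotted, by Lemma \ref{lem:chains}(b). Let $d\in\ls(L)$, and suppose that $\Lambda$ is not positive definite. By Lemma \ref{lem:corner} we may assume that $d_1\ge n_1$. Then $\det\Lambda<0$ and $S^3_{d_1}(L_1)$ is an L--space. By Corollary \ref{cor:ray}, $(d_1,s)\in\ls(L)$ for all $s\ll0$. By Proposition \ref{prop:strip} there is no very good $1$--chain of step $d_1$. By Lemma \ref{lem:chains}(a) there is none of step $n_1$, contrary to (4).
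\end{proof}

\subsection{Alexander polynomials with ordered support}

\begin{lemma}\label{lem:ordered}
Suppose that $l>0$, both components are knotted, and $\Supp\Delta$ is a totally ordered subset of $\Z_{\ge0}^2$.
\begin{enumerate}
\item[(a)] If $n_1\le l$ and $\Supp\Delta\cup\{(n_1,l)\}$ is totally ordered, then $L$ has no very good point.
\item[(b)] If $a_p=a_q=1$ and $q-p=(d-1,l+1)$, then there is a very good $1$--chain of step $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Sigma_1(v)$ and $\Sigma_2(v)$ be the parts of $\Supp\Delta$ which enter the first and the second sum in \eqref{eq:quadrant}. One of them is empty, because the support is totally ordered. The map $p\mapsto c-\mathbf 1-p$ takes $\Sigma_1(v)$ to $\Sigma_2(v^*)$.

Let $v$ be very good. Replacing $v$ by $v^*$ if necessary, we may assume that $\Sigma_1(v)=\Sigma_2(v^*)=\emptyset$. Then \eqref{eq:quadrant} gives $v_2>l$ and $v_1^*>l$, and the latter means $v_1\le n_1$. A point of $\Sigma_2(v)$ would be incomparable with $(n_1,l)$, so $\Sigma_2(v)=\emptyset$. Now \eqref{eq:quadrant} gives $v_1>l\ge n_1$, a contradiction.

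(b) The equality $a_p=1$ forces $h(p+\be_1)=h(p+\be_2)=h(p)+1$, and likewise for $q$. So $p+\be_2$ is $1$--good and $q+\be_1$ is $2$--good. Since $\Sigma_1(q+\be_1)=\emptyset$ and $q_2>l$, the point $q+\be_1$ is $1$--good as well. The points $p'=c-\mathbf 1-q$ and $q'=c-\mathbf 1-p$ satisfy the same hypotheses as $p$ and $q$. Hence $(q+\be_1)^*=p'+\be_2$ is $1$--good, and $(p+\be_2)^*=q'+\be_1$ is good. Thus $p+\be_2,\ q+\be_1$ is a very good $1$--chain of step $d$.
\end{proof}

\section{Examples without very good points}\label{s:example}

\subsection{A family of patterns}
For $e,f\ge1$ let $P(e,f)=P_1\cup P_2\cup C$ be the closure of the 4--braid
$$\beta=(\sigma_1\sigma_2\sigma_3)^{12}(\sigma_2\sigma_3)^{3e}\sigma_2^{2f}\sigma_1 .$$
Strands 1 and 2 form $P_2=T(2,7)$, strand 3 forms the unknot $C$, and strand 4 forms the unknot $P_1$. The linking numbers are
$$\lk(P_1,P_2)=e+6,\qquad \lk(P_1,C)=e+3,\qquad \lk(P_2,C)=e+f+6 .$$
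Let $O\cup A\cup C'$ be the closure of $\beta'=\sigma_1^{2e}\sigma_3^{2f}\sigma_2$, with $A$ formed by strands 2 and 3. It is the connected sum, along $A$, of $O\cup A=T(2,2e)$ and $A\cup C'=T(2,2f)$. Write $[m]_x=1+x+\dots+x^{m-1}$.

\begin{lemma}\label{lem:pattern}
(a) There is an integer $N_0$ such that, for all $N,\gamma\in\Q P^1$,
$$S^3_{e+3,\,N,\,\gamma}(P_1\cup P_2\cup C)\cong S^3_{e+3,\,N+N_0,\,\gamma-e-3}(O\cup A\cup C').$$

(b) Let $t_1,t_2,z$ be the variables of $P_1,P_2,C$. Put $W=t_1t_2z$, $Y=t_2z$ and $\zeta=(t_2W)^3W^e$. The Alexander polynomial of $P(e,f)$ is
$$(1-\zeta Y^f)\Big((1+\zeta t_2)[3]_{t_2W}+(t_2W)^3[e]_W\Big)-(1-z)\,\zeta t_2\,[f]_Y[3]_{t_2W}.$$
\end{lemma}

\begin{proof}
(a) Take a sphere with five holes $0,1,2,3,4$, placed in this order along the equator. For a set $I$ of consecutive holes, let $\tau_I$ be the positive Dehn twist about the round curve enclosing them. Let $\sigma$ be the positive half twist exchanging holes 1 and 2, and put
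$$\varphi=\tau_0^3\,\tau_{01}^e\,\tau_{23}^f\,\sigma=\tau_{1234}^3\,\tau_{234}^e\,\tau_{23}^f\,\sigma .$$
With hole 0 as the outer boundary, $\varphi$ is the braid $\beta$. With hole 4 as the outer boundary, it is $\beta'$. So the mapping torus of $\varphi$ is the exterior of either closed braid together with its axis.

For $j=0,3,4$ let $\rho_j$ be the curve swept out by a point on the boundary of hole $j$. For the outer hole, $\rho_j$ is the meridian of the axis. For an inner hole it is a longitude, whose framing is the number of Dehn twists enclosing that hole. So in the first picture $\rho_4$ has framing $e+3$ on $P_1$, and $\rho_3$ has framing $e+f+3$ on $C$. In the second picture $\rho_0$ has framing $e+3$ on $O$, and $\rho_3$ has framing $f$ on $C'$. The meridians of $P_2,C$ are those of $A,C'$. Filling along $\rho_0$ and $\rho_4$ proves (a).

(b) In the homology of the exterior of $P(e,f)$, the curve $\rho_4$ has class $\zeta$, and the meridian of $O$ has class $\xi=(t_2W)^{-1}$. Put $X=\xi t_2=W^{-1}$. By \cite{Mor}, the Alexander polynomial of the closure of $\beta'$ together with its axis is $\det(1-\zeta B)$, where $B$ is the reduced coloured Burau matrix
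$$B=\begin{pmatrix}X^e&(1-\xi)[e]_X&0\\0&1&0\\0&t_2(1-z)[f]_Y&Y^f\end{pmatrix}
\begin{pmatrix}1&0&0\\t_2&-t_2&1\\0&0&1\end{pmatrix}.$$
This determinant equals
$$(1-\zeta Y^f)\Big((1+\zeta t_2)(1-\zeta X^e)-\zeta(t_2-X)[e]_X\Big)-(1-z)\zeta t_2[f]_Y(1-\zeta X^e).$$
By the Torres formula \cite{Torres}, applied to the axis of $\beta$, it is $1-t_2W$ times the polynomial we want. It remains to note that
$$1-\zeta X^e=(1-t_2W)[3]_{t_2W},\qquad -\zeta(t_2-X)[e]_X=(1-t_2W)(t_2W)^3[e]_W .$$
\end{proof}

\subsection{The satellites}
Let $K_0$ be any nontrivial L--space knot, and put $n=2g(K_0)-1$. In the link $P(5,3)$, replace a neighbourhood of $C$ by the exterior of $K_0$, identifying $\lambda_C$ with $\mu_{K_0}$ and $\mu_C$ with $\lambda_{K_0}+n\mu_{K_0}$. The image $L=L_1\cup L_2\subset S^3$ of $P_1\cup P_2$ is the $n$--twisted satellite of $K_0$. Its components have winding numbers 8 and 14, and $l=112n+11$. The framing $(m_1,m_2)$ on $P_1\cup P_2$ becomes $(m_1+64n,m_2+196n)$ on $L$.

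\begin{proposition}\label{prop:Lspace}
$L$ is an L--space link.
\end{proposition}

\begin{proof}
Let $M(m_1,m_2)$ be the exterior of $C$ in $S^3_{m_1,m_2}(P_1\cup P_2)$. The slope $\gamma$ on $C$ is the slope $n+1/\gamma$ on $K_0$. By Lemma \ref{lem:glue}(a), the corresponding surgery on $L$ is an L--space provided that
\begin{equation}\label{eq:arc}
[-\infty,0]\subset\Ll^\circ(M(m_1,m_2)).
\end{equation}
We verify this for $(8,\infty)$, $(8,N)$ and $(\infty,N)$, where $N$ is large and coprime to 14. The proposition then follows by applying Corollary \ref{cor:ray} to each component in turn.

\emph{The case $(8,\infty)$.} By Lemma \ref{lem:pattern}(a), filling along $\gamma$ gives the $(8,\gamma-8)$--surgery on the unlink. This is an L--space for all $\gamma\ne8$.

\emph{The case $(8,N)$.} Put $N'=N+N_0$. By Lemma \ref{lem:pattern}(a), filling along $\gamma$ gives an integral surgery on a connected sum of two knots. It is therefore the union of their exteriors, namely the exterior $M_1$ of $A\subset S^3_8(O)$ and the exterior $M_2$ of $A\subset S^3_{\gamma-8}(C')$. The slope $s$ on $M_1$ is glued to the slope $N'-s$ on $M_2$.

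The $(8,s)$--surgery on $T(2,10)$ is an L--space for all integers $s$ with $|s|\gg0$, by \cite{GN1} and \cite[Theorem 1.3.2]{GN}. Hence $\infty\in\Ll^\circ(M_1)$. For $\gamma=12$ and for $\gamma=7$, all large positive slopes lie in $\Ll(M_2)$. Indeed, the $(s,4)$--surgery on $T(2,6)$ is an L--space for $s\gg0$ by \cite{GN1}, and $(-1)$--surgery on $C'$ turns $A$ into $T(3,4)$. For large $N$, Lemma \ref{lem:glue}(a) now gives $7,12\in\Ll(M(8,N))$. The longitude of $M(8,N)$ is $8+72/(8N'-25)$, which lies between 7 and 12. So Theorem \ref{th:RR} gives \eqref{eq:arc}.

\emph{The case $(\infty,N)$.} Put $M=M(\infty,N)$. The link $C\cup P_2$ is the closure of $(\sigma_1\sigma_2)^9\sigma_2^{16}\sigma_1$, so it is isotopic to the sublink $P_1\cup P_2$ of $P(8,1)$. By Lemma \ref{lem:pattern}(a), its $(11,N)$--surgery is an $(11,s)$--surgery on $T(2,16)$ with $s\gg0$, hence an L--space. Since $P_2=T(2,7)$, we conclude that $11,\infty\in\Ll(M)$.

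By Lemma \ref{lem:pattern}(b) for $P(8,1)$ and the Torres formula, the Alexander polynomial of $C\cup P_2$ is
$$\sum_{j=0}^{13}z^jt_2^{y_j},\qquad (y_j)=(0,2,4,6,7,8,9,10,11,12,13,15,17,19).$$
We have $H_1(M)=\Z$, with $z=x^N$ and $t_2=x^{-14}$. The core of the surgery torus has class $t_2^{\pm1}$, so the Turaev torsion of $M$ is $\sum_jx^{jN-14y_j}/(1-x^{14})$, see \cite{Tur}. Its support is
$$S=\bigcup_{j=0}^{13}\,(jN-14y_j+14\Z_{\ge0}).$$
Clearly $S+14\subset S$. Also $S+N\subset S$, because the $y_j$ increase and $N\ge19$. A class with slope in $[-\infty,0]$ and positive image in $H_1(M)$ has the form $a\mu_C-b\lambda_C$ with $a,b\ge0$, and its image is $aN+196b$. By Theorem \ref{th:RR}, no endpoint of $\Ll(M)$ lies in $[-\infty,0]$. Nor does the longitude $196/N$. Since $\infty\in\Ll(M)$, this proves \eqref{eq:arc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Put $T=t_1^8t_2^{14}$ and $R(T)=\Delta_{K_0}(T)/(1-T)$. Since $K_0$ is an L--space knot, the coefficients of the series $R$ are 0 or 1. The coefficient of $T^s$ is 1 for $s=0$ and for $s>n$, and it is 0 for $s=n$. By the splicing formula \cite{EN}, $\Delta$ is obtained from Lemma \ref{lem:pattern}(b) by setting $z=T^n$ and multiplying by $R(T)$. Here $\zeta=t_2^{-3}T^{8n+1}$, so
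\begin{equation}\label{eq:alex}
\begin{split}
\Delta={}&R(T)(1-T^{11n+1})\Big((1+t_2^{-2}T^{8n+1})\sum_{i=0}^2t_1^it_2^{2i}T^{in}+\sum_{i=3}^7t_1^it_2^{i+3}T^{in}\Big)\\
&-R(T)(1-T^n)\,T^{8n+1}\sum_{i,j=0}^2t_1^it_2^{2i+j-2}T^{(i+j)n}.
\end{split}
\end{equation}
Let $\theta=(8,14)$. Modulo $\theta$, every exponent in \eqref{eq:alex} belongs to the increasing sequence
\begin{gather*}
(0,-2),\ (0,-1),\ (0,0),\ (1,0),\ (1,1),\ (1,2),\ (2,2),\ (2,3),\ (2,4),\\
(3,6),\ (4,7),\ (5,8),\ (6,9),\ (7,10),\ (7,11).
\end{gather*}
Its last term precedes $(0,-2)+\theta$. So the translates of this sequence by $\Z\theta$ form a totally ordered set $\Pi$, which contains $\Supp\Delta$.

The lowest term of \eqref{eq:alex} is 1, so the normalization is correct. The highest exponent is $(2,2)+(22n+2)\theta$, and by symmetry it equals $c-\mathbf 1$. Hence
$$n_1=64n+7,\qquad n_2=196n+19 .$$
We have $n_1\le l$ and $(n_1,l)=(7,11)+8n\theta\in\Pi$. By Lemma \ref{lem:ordered}(a), $L$ has no very good point.

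For $3\le i\le7$ put $p(i,s)=(i,i+3)+(in+s)\theta$. The coefficient of $\Delta$ at this point is that of $T^s$ in $R(T)(1-T^{11n+1})$. It equals 1 for $s=0$ and for $s=10n+1$. Moreover,
\begin{align*}
p(3,10n+1)-p(5,0)&=(64n+6,\ 112n+12)=(n_1-1,\ l+1),\\
p(7,10n+1)-p(3,0)&=(112n+12,\ 196n+18)=(l+1,\ n_2-1).
\end{align*}
Lemma \ref{lem:ordered}(b) and its counterpart give a very good $i$--chain of step $n_i$ for $i=1,2$. By Theorem \ref{th:main}, $\ls(L)$ is bounded from below. Different values of $n$ give different links.
\end{proof}

\section{An algebraic link with three components}\label{s:three}

\subsection{Seifert spaces}
Let $Y(x_1,x_2,x_3)$ be the filling of (pair of pants)$\,\times S^1$ with unnormalized Seifert invariants $x_i\in\Q P^1$. The value $\infty$ is the fibre slope, and the integers are the slopes at distance one from it. We have $b_1>0$ if $\sum x_i=0$, or if two of the $x_i$ are infinite.

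\begin{lemma}\label{lem:seifert}
Let $x_1,x_2\in\Q\setminus\Z$ and $m=\lfloor x_1\rfloor+\lfloor x_2\rfloor+1$. If $y=x_1+x_2$, or if $y$ lies strictly between $x_1+x_2$ and $m$, then $Y(x_1,x_2,-y)$ is not an L--space.
\end{lemma}

\begin{proof}
The value $y=x_1+x_2$ is the longitude. For the rest we may reverse the orientation and assume that the fractional parts of $x_1,x_2$ satisfy $f_1+f_2<1$. For $y=m-\epsilon$ the manifold is $Y(f_1,f_2,\epsilon-1)$. By \cite{LS}, it is not an L--space if $f_1<a/b<1-f_2$ and $0<\epsilon<1/b$ for some coprime positive integers $a,b$. This holds for small $\epsilon>0$. By Theorem \ref{th:RR}, the values of $y$ which do not give L--spaces form an arc. This arc misses $y=\infty$, which gives a connected sum of lens spaces.
\end{proof}

\subsection{The link}
Let $E_1$ be the right--handed trefoil, and let $A$ be its $(5,32)$--cable, lying on a torus around $E_1$. Let $B'$ be the push--off of $A$ with framing 200, and let $B$ be the $(p,q)$--cable of $B'$, where
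$$p=401,\qquad q=200p+403 .$$
Put $E=E_1\cup A$ and $L=E_1\cup A\cup B$. The link $L$ is algebraic \cite{EN}, with Puiseux expansions
$$y=x^{3/2},\qquad y=x^{3/2}+x^{17/10},\qquad y=x^{3/2}+x^{17/10}+x^{57/10}+x^{57/10+403/4010}.$$
Let $X(d_1)$ be the exterior of $A$ in $S^3_{d_1}(E_1)$. Let $V=V(d_A,d_B)$ be the result of surgery on $A\cup B$ in a tubular neighbourhood of $A$ which contains $B$. Then $S^3_{d_1,d_A,d_B}(L)=X(d_1)\cup V$.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item[(a)] $\Ll(X(1))$ contains every slope $s\le160$.
\item[(b)] If $d_1<-32$, then $\Ll(X(d_1))\subset(0,166)$.
\item[(c)] For no integer $d_1$ does $\Ll(X(d_1))$ contain a punctured neighbourhood of $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(d_1,160)$--surgery on $E$ is the connected sum of $S^3_{32/5}(E_1)$ and a lens space. So $160\in\Ll(X(d_1))$ for every integer $d_1$. Since $\lk(E_1,A)=32$, Corollary \ref{cor:ray} gives (a).

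The Alexander polynomial of $E$ is $(1-T+T^2)[32]_T$ with $T=t_1t_2^5$, see \cite{EN}. Its support is totally ordered, its extreme points $0$ and $(33,165)$ have coefficient 1, and $2g(A)-1=133$. By Lemma \ref{lem:ordered}(b), $E$ has a very good $2$--chain of step 166. So for $d_1<-32$ we have $(d_1,166)\notin\ls(E)$ by Proposition \ref{prop:strip}, and $(d_1,0)\notin\ls(E)$ by Lemma \ref{lem:corner}. Theorem \ref{th:RR} gives (b).

For (c), let $Z$ be the result of $(d_1,d_2)$--surgery on $E$ in a tubular neighbourhood of $E_1$ which contains $A$. Filling $Z$ along $s$ gives $Y(x(d_1),x_2,-x(s))$. Here $x_2=\pm1/(d_2-160)$ with a fixed sign, and $x$ is a Seifert coordinate with $x(32/5)=\infty$. The slopes at distance one from $32/5$ lie in $[19/3,13/2]$. Hence $x(d_1)$ and $x(1/2)$ are distinct and lie strictly between the same two consecutive integers. Take $|d_2|\gg0$, and choose its sign so that $x_2$ has the sign of $x(1/2)-x(d_1)$. Then $1/2\notin\Ll(Z)$ by Lemma \ref{lem:seifert}. The slope $1/2$ is not an L--space slope for the trefoil either. By Lemma \ref{lem:glue}(b), $(d_1,d_2)\notin\ls(E)$.
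\end{proof}

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item[(a)] For all integers $d_A,d_B$, some slope outside $(0,166)$ is not in $\Ll(V)$.
\item[(b)] If $d_A\le198$ or $d_B\le0$, then $\infty\notin\Ll^\circ(V)$, and $\Ll(V)$ misses at least two slopes.
\end{enumerate}
\end{lemma}

\begin{proof}
Now put $x(s)=1/(s-200)$ and $k=d_A-200$. Let $V_B\subset V$ be the neighbourhood of $B'$ after surgery on $B$. If we replace $V_B$ by a solid torus with meridian $b$ and fill $\partial V$ along $s$, we get $Y(1/k,x(b),-x(s))$. So Lemma \ref{lem:glue}(b) gives
\begin{equation}\label{eq:transfer}
b\notin\Ll(V_B)\ \text{ and }\ Y(1/k,x(b),-x(s))\text{ is not an L--space}\quad\Longrightarrow\quad s\notin\Ll(V).
\end{equation}

We first find a slope $b_0\notin\Ll(V_B)$ such that $\eta=x(b_0)$ lies in $[199/200,1)$. The slopes at distance one from $q/p$ lie in the interval
$$I=\Big[200+\frac{202}{201},\ 200+\frac{201}{200}\Big],\qquad\text{and}\qquad x(I)=\Big[\frac{200}{201},\frac{201}{202}\Big].$$
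If $|d_B-pq|\le1$, the longitude $d_B/p^2$ of $V_B$ lies in $I$, and we take it as $b_0$. Otherwise $V_B$ is Seifert fibred over the disc, with two singular fibres and fibre slope $q/p$. Lemma \ref{lem:seifert} then provides slopes outside $\Ll(V_B)$ which lie in $I$ or arbitrarily close to it.

(a) We apply \eqref{eq:transfer} with $b=b_0$. If $k=0$, take $s=200$. If $k=\pm1$, take $x(s)=\eta+k$. Then $s>200$ for $k=1$, and $s\le0$ for $k=-1$. If $|k|\ge2$, Lemma \ref{lem:seifert} provides slopes with $x(s)$ equal or arbitrarily close to an integer. These suffice, since $x$ maps $(0,166)$ onto $(-1/34,-1/200)$.

(b) Let $k\le-2$. For $x_1=1/k$ and $x_2=\eta$, Lemma \ref{lem:seifert} has $m=0\ne x_1+x_2$. So infinitely many slopes outside $\Ll(V)$ accumulate at $x(s)=0$, that is, at $s=\infty$.

Now let $d_B\le0$. For an integer $b$ with $197\le b\le201$, filling $V_B$ along $b$ gives the $(d_B-bp^2)$--surgery on the nontrivial positive torus knot $T(p,q-bp)$. So $b\notin\Ll(V_B)$. If $k\ge2$, choose $b\in\{197,198\}$ with $x(b)\ne-1/k$. Then again $m=0\neq x_1+x_2$, and we conclude as before. If $k=\pm1$, the choice $b=200-k$ shows that $\infty\notin\Ll(V)$, and the proof of (a) gives a finite slope outside $\Ll(V)$. If $k=0$, the choice $b=200$ shows that $\Ll(V)=\emptyset$.
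\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Let $(d_1,d_A,d_B)\in\ls(L)$. Lemmas \ref{lem:glue}(b), \ref{lem:base}(b) and \ref{lem:V}(a) give $d_1\ge-32$. Lemmas \ref{lem:glue}(c), \ref{lem:base}(c) and \ref{lem:V}(b) give $d_A\ge199$ and $d_B\ge1$. So $\ls(L)$ is bounded from below.

Consider the point $(1,199,pq)$. Here $V_B$ is the connected sum of a lens space and a solid torus with meridian $q/p$. Since $k=-1$, the manifold $V$ is the connected sum of the same lens space and a solid torus whose meridian $s$ satisfies $x(s)=401/403-1$. Thus $s=-3/2$, and the surgery is an L--space by Lemma \ref{lem:base}(a). The block of the framing matrix belonging to $A\cup B$ has determinant
$$199pq-(200p)^2=-3p<0,$$
so the matrix is indefinite. By Theorem \ref{th:r}, $L$ has no weakly very good point.
\end{proof}

\end{document}
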